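\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Dynamic arboricity-dependent coloring against an adaptive adversary\\ in polylogarithmic worst-case time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [STOC'24] showed how to maintain an implicit $O(\alpha)$-coloring of a dynamic graph of arboricity $\alpha$ with $\poly(\log n)$ worst-case update and query times, provided that the adversary is oblivious. We remove this assumption. Our algorithm has $\poly(\log n/\eps)$ worst-case update and query times for every value of $\alpha$. It uses $\lfloor(2+\eps)\alpha\rfloor+1$ colors with high probability, even against an adaptive adversary that can read its entire memory. Some graphs need $2\alpha$ colors. The main tool is a data structure that supplies a fresh random partition of the graph into parts of logarithmic outdegree after every update, and that lists the out-neighbors of a vertex inside its part without scanning the others. For polylogarithmic $\alpha\ge2$, we also reach exactly $2\alpha$ colors, deterministically, with amortized query time.
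\end{abstract}

\section{Introduction}
The subject of this paper is coloring a dynamic graph when each update may depend on the colors reported so far. We show that this dependence costs only polylogarithmic time, even when the number of colors is nearly the best possible in terms of the arboricity. We describe the model, then the earlier work, and then the results.

\subsection{Background: Implicit Coloring and Adaptive Adversaries}
\paragraph{Arboricity} The arboricity $\alpha$ of a graph is the least number of forests that cover its edges. By a theorem of Nash-Williams~\cite{NW64}, it equals $\max_{|U|\ge2}\lceil e(U)/(|U|-1)\rceil$, where $e(U)$ counts the edges inside $U$. Every subgraph has a vertex of degree below $2\alpha$, so $2\alpha$ colors always suffice. The clique $K_{2\alpha}$ needs that many.

\paragraph{Implicit Coloring} The graph has $n$ vertices, starts with no edges, and changes by edge insertions and deletions. Storing an $f(\alpha)$-coloring explicitly can force polynomially many recolorings per update, already on forests~\cite{Barba19}. An \emph{implicit} algorithm instead reports the color of a vertex when it is queried. Call the period between two consecutive updates an \emph{epoch}. Within an epoch, a vertex must always receive the same answer, and adjacent vertices must receive different answers. Any number of vertices may be queried, in any order.

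\paragraph{Oblivious vs.\ Adaptive Adversaries} An \emph{oblivious} adversary fixes its operations in advance. An \emph{adaptive} one chooses each operation after seeing the earlier answers. The second model is the relevant one when the coloring guides a larger algorithm that also modifies the graph. We even let the adversary see the memory of the algorithm and all of its past random bits. For some natural problems, including maximal independent set, there are conditional lower bounds that separate the oblivious model from the adaptive one~\cite{BBFKS26}.

\subsection{State of the Art}
\paragraph{Implicit Colorings} Henzinger, Neumann, and Wiese~\cite{HNW20} introduced the problem and used $2^{O(\alpha)}$ colors. Christiansen, Nowicki, and Rotenberg~\cite{CNR23} obtained $O(\alpha^2)$ colors deterministically and $O(\alpha\log\alpha)$ colors with randomization. Ghaffari and Grunau~\cite{GG24} reached $O(\alpha)$ colors. For the worst-case randomized algorithms, the query time depends on the adversary as follows.

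\begin{center}
\begin{tabular}{lccc}
 & Colors & Oblivious adversary & Adaptive adversary\\ \hline
\cite{CNR23} & $O(\alpha\log\alpha)$ & $\poly(\log n)$ & $\poly(\alpha\log n)$\\
\cite{GG24} & $O(\alpha)$ & $\poly(\log n)$ & $O(\alpha\log n)$\\
Theorem~\ref{thm:main} & $\lfloor(2+\eps)\alpha\rfloor+1$ & $\poly(\log n/\eps)$ & $\poly(\log n/\eps)$
\end{tabular}
\end{center}

\noindent The adaptive entry for \cite{GG24} is what their query procedure gives when it is run on the whole graph. They also give a deterministic algorithm with $O(\alpha)$ colors and $O(\alpha)$ amortized query time.

\paragraph{Where Obliviousness Is Used} Both \cite{CNR23} and \cite{GG24} remove $\alpha$ from the query time in the same way. They split the vertices at random into about $\alpha/\log n$ parts, each with its own palette, and keep this partition across updates. Each part then has arboricity $O(\log n)$. But the color of a vertex reveals its part. An adaptive adversary can therefore collect $\alpha$ vertices of one part and insert a clique on them. To our knowledge, no earlier algorithm with $O(\alpha)$ colors has polylogarithmic update and query times against an adaptive adversary for all $\alpha$, even with amortization.

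\paragraph{Colorings by Maximum Degree} Adaptivity has received much attention for explicit colorings in terms of the maximum degree $\Delta$. There is a deterministic $(1+o(1))\Delta$-coloring with polylogarithmic amortized update time~\cite{BCHN18}, and there are adaptive $(\Delta+1)$-colorings with update time $\tilde O(\sqrt n)$~\cite{AY26,GH26}. Haeupler and Paramonov~\cite{HP26} study general resampling schemes and obtain $O(\Delta)$ colors in polynomial update time. These results give no bound in terms of $\alpha$, since $\Delta$ can be $n-1$ in a tree.

\subsection{Our Results}
Our main result is that the assumption of an oblivious adversary is unnecessary.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ and every constant $c\ge1$, there is a randomized implicit coloring algorithm with $\poly(\log n/\eps)$ worst-case update and query times and the following guarantee against an adaptive adversary. In each epoch, with probability at least $1-n^{-c}$, all reported colors lie in $\{1,\dots,\lfloor(2+\eps)\alpha\rfloor+1\}$, where $\alpha$ is the current arboricity. The time bounds and the properness of the coloring hold with probability $1$.
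\end{theorem}

The main new ingredient is a replacement for the fixed random partition. It is not specific to coloring.

\begin{theorem}\label{thm:partition}
Let $1/\delta\ge25$ be an integer and $c\ge1$ a constant. There are a threshold $d_0=O(\delta^{-3}\log^2n)$, with $d_0\ge2/\delta$, and a data structure for a directed graph under arc insertions and deletions, with $\poly(\log n/\delta)$ worst-case time per operation and the following properties.

In each epoch in which the maximum outdegree $d$ is at least $d_0$, it defines a partition of the vertices into $K$ parts and a number $D$, with
\[KD=(1+5\delta)d\qquad\text{and}\qquad 1/\delta\le D=O(\delta^{-2}\log n).\]
Given a vertex $v$, it either declares $v$ \emph{exceptional}, or returns the part of $v$ and all out-neighbors of $v$ in that part, of which there are at most $D$. Against an adaptive adversary, in each epoch, with probability at least $1-n^{-c}$ no vertex is exceptional.
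\end{theorem}

For sparse graphs we can also attain the sharp bound $2\alpha$, if the query time is amortized.

\begin{theorem}\label{thm:exact}
Suppose that the arboricity never exceeds a known integer $A\ge2$. There is a deterministic implicit coloring algorithm that uses at most $\max\{2\alpha,4\}$ colors and has $\poly(A\log n)$ worst-case update time. The first $j$ queries of any epoch take $j\cdot\poly(A\log n)$ time in total.
\end{theorem}

For example, dynamic planar graphs receive six colors. We do not know how to derandomize Theorem~\ref{thm:main} for large $\alpha$, or how to make the query time in Theorem~\ref{thm:exact} worst-case.

\section{Preliminaries}
The vertex set is $V=\{0,\dots,n-1\}$, and we take $\alpha\ge1$. We work in the word RAM and can draw a uniform integer from a given range in one step. Initialization takes $n$ times the update time. Data that belongs to one epoch is kept in balanced search trees, which the next update discards by dropping their roots. We write $e(U,S)$ for the number of edges between disjoint sets $U$ and $S$. Throughout, $1/\delta$ is a positive integer.

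\paragraph{Orientations} The only dynamic algorithm that we import is the following.

\begin{theorem}[Chekuri et al.~\cite{CCH24}]\label{thm:orient}
An orientation with maximum outdegree at most $(1+\delta)\alpha+2$, where $\alpha$ is the current arboricity, can be maintained explicitly and deterministically in $\poly(\log n/\delta)$ worst-case update time.
\end{theorem}

In particular, each update reorients $\poly(\log n/\delta)$ edges. Conversely, an orientation with outdegree at most $d$ implies $\alpha\le d+1$, because $e(U)\le\min\{d|U|,\binom{|U|}2\}\le(d+1)(|U|-1)$.

A \emph{fractional orientation} consists of weights $w(u,v)\ge0$ such that $w(u,v)+w(v,u)$ is $1$ for edges and $0$ for non-edges. The \emph{out-weight} of $u$ is $\sum_vw(u,v)$.

\begin{lemma}\label{lem:frac}
A fractional orientation with out-weights at most $(1+2\delta)\alpha$, in which all weights are multiples of $\delta^2/16$, can be maintained deterministically in $\poly(\log n/\delta)$ worst-case update time.
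\end{lemma}
\begin{proof}
Let $b=4/\delta$. Replace each vertex by $b$ copies and each edge by a complete bipartite graph between the copies. The original graph has an orientation with outdegree at most $\alpha$, so the new one has arboricity at most $b\alpha+1$. Apply Theorem~\ref{thm:orient} to it, and let $b^2w(u,v)$ be the number of arcs from copies of $u$ to copies of $v$. Each out-weight is at most $((1+\delta)(b\alpha+1)+2)/b\le(1+\delta)\alpha+\delta$.
\end{proof}

\paragraph{Probability and Algebra} If $Z$ is a sum of independent variables with values in $[0,s]$, $\mathbb E Z\le M$, and $0<\theta\le1$, then the Chernoff bound states that
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge(1+\theta)M]\le\exp(-\theta^2M/(3s)).
\end{equation}
If $k$ is a power of two, the field $\F_k$ can be constructed deterministically in $\poly(\log k)$ time~\cite{Shoup90}. All roots in $\F_k$ of a nonzero polynomial of degree at most $s$ can be found deterministically in $\poly(s\log k)$ time~\cite{Ber70}.

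\paragraph{Gallai Trees} A \emph{Gallai tree} is a connected graph in which every block is a clique or an odd cycle. The next two classical facts are needed only for Theorem~\ref{thm:exact}.

\begin{theorem}[Gallai~\cite{Gal63}]\label{thm:gallai}
Let $q\ge3$. A Gallai tree with maximum degree at most $q$, other than $K_{q+1}$, has average degree at most $q-1+2/q$.
\end{theorem}

\begin{theorem}[Borodin~\cite{Bor77}; Erd\H{o}s, Rubin, and Taylor~\cite{ERT79}]\label{thm:ert}
Let $T$ be connected and not a Gallai tree. If every vertex $v$ has a list of at least $\deg_T(v)$ colors, then $T$ can be properly colored from these lists.
\end{theorem}

The standard proof of Theorem~\ref{thm:ert} runs in near-linear time, as follows. Pick a block $B$ that is neither a clique nor an odd cycle. Color the vertices outside $B$ greedily, by decreasing distance from $B$, and trim each remaining list to size $\deg_B(v)$. If some $x\in B$ has a color that is missing from the list of a neighbor $y\in B$, give that color to $x$, and color $B-x$ greedily by decreasing distance from $y$. Otherwise all lists are equal and $B$ is regular, so the linear-time form of Brooks' theorem applies~\cite{Sku06}.

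\section{Our Algorithms}
All of our algorithms start each epoch with no vertex colored. During the epoch they grow a set $S$ of permanently colored vertices. A query to a vertex outside $S$ selects a set $V^*$ that contains it, colors $V^*$, and adds $V^*$ to $S$. This is the framework of~\cite{GG24}.

Section~\ref{sec:low} gives a deterministic query procedure that is fast when the outdegrees are small. Section~\ref{sec:intuition} explains informally how to reduce to that case against an adaptive adversary. Section~\ref{sec:adaptive} carries out the reduction and proves Theorems~\ref{thm:partition} and~\ref{thm:main}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\subsection{Coloring When the Outdegree Is Small}\label{sec:low}
In this subsection, $H$ is a fixed graph on $V$ with a fractional orientation $w$. We can access it only by \emph{probes}. A probe of $u$ returns all $v$ with $w(u,v)>0$, together with these weights. We know bounds $1\le\rho\le N$ such that every out-weight is at most $\rho$ and every probe returns at most $N$ vertices.

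\begin{lemma}\label{lem:low}
There is a deterministic procedure that answers any sequence of color queries on $H$ with a proper coloring from $\{1,\dots,\lfloor(2+2\delta)\rho\rfloor+1\}$. It needs no preprocessing. Each query uses $O(\delta^{-3}\log n)$ probes and $N\cdot\poly(\log n/\delta)$ further time.
\end{lemma}

In \cite{GG24}, a vertex that gets colored charges its out-neighbors, and a vertex with a large charge gets colored in turn. We split this step into many small ones, and we schedule them by always serving the largest charge, as in the counter game of Dietz and Sleator~\cite{DS87}.

\paragraph{Algorithm} Let $m=\lceil32\delta^{-2}\ln n\rceil$ and $R=8/\delta$. Every vertex has a \emph{height} $h(v)\in\{0,\dots,m\}$, initially $0$. It is \emph{active} if $h(v)<m$ and \emph{saturated} otherwise. The \emph{load} of an active vertex is
\[\ell(v)=\frac1\rho\sum_uw(u,v)h(u)-(1+\delta)h(v).\]
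To \emph{raise} $v$ is to increase $h(v)$ by one. This lowers $\ell(v)$ by $1+\delta$, and it increases the other loads by at most $1$ in total.

Between queries, $S$ is the set of saturated vertices. To answer a query, we repeat the following \emph{round} until the queried vertex is saturated.
\begin{enumerate}
\item Raise the queried vertex.
\item Repeat $R$ times: if some active vertex has positive load, raise an active vertex of maximum load.
\end{enumerate}
We then color the set $V^*$ of newly saturated vertices, as described below.

\begin{lemma}\label{lem:load}
After every round, every active vertex has load at most $\delta m$.
\end{lemma}
\begin{proof}
Let $\gamma=\delta/32$ and $\Phi=\sum_{v\text{ active}}e^{\gamma\ell(v)}$. Initially $\Phi=n$. We show that $\Phi\le n$ after every round, which gives $\ell(v)\le(\ln n)/\gamma\le\delta m$.

Consider a single raise, made when the maximum active load is $M'$. Since $e^z-1\le(1+\gamma)z$ for $0\le z\le\gamma$, the terms of the other vertices grow by at most $\gamma(1+\gamma)e^{\gamma M'}\le2\gamma e^{\gamma M'}$ in total. Suppose that the raised vertex itself has load $M'$. Its term then drops by at least $(\gamma(1+\delta)-2\gamma^2)e^{\gamma M'}$. So $\Phi$ drops by at least
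\[(\gamma\delta-3\gamma^2)e^{\gamma M'}\ge\tfrac12\gamma\delta e^{\gamma M'}.\]
If this raise also saturates the vertex, its term disappears, and $\Phi$ drops by at least $(1-2\gamma)e^{\gamma M'}$.

Now consider a round. If Step 2 runs out of positive loads, then $\Phi\le n$ at the end. So assume that it makes $R$ raises. None of them increases $\Phi$. Let $v^*$ be an active vertex with maximum load $M$ at the start of the round. If $v^*$ is the queried vertex, Step 1 does not increase $\Phi$ either.

Otherwise, Step 1 adds at most $2\gamma e^{\gamma M}$. As long as $v^*$ is active, every raise in Step 2 has $M'\ge M-2R$, and hence $e^{\gamma M'}\ge e^{\gamma M-1/2}\ge\frac12e^{\gamma M}$. If one of these raises saturates $v^*$, it removes at least $\frac12(1-2\gamma)e^{\gamma M}\ge2\gamma e^{\gamma M}$. If none does, the $R$ raises together remove at least $\frac14R\gamma\delta e^{\gamma M}=2\gamma e^{\gamma M}$. In both cases the round does not increase $\Phi$.
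\end{proof}

\begin{lemma}\label{lem:degree}
Between queries, every nonempty $U\subseteq V\setminus S$ contains a vertex with at most $(2+2\delta)\rho$ neighbors in $U\cup S$.
\end{lemma}
\begin{proof}
Put $p(v)=h(v)/m$, so that $p=1$ on $S$. By Lemma~\ref{lem:load}, each $v\in U$ satisfies
\[\sum_uw(u,v)p(u)\le\rho\big((1+\delta)p(v)+\delta\big)\le\rho\,(p(v)+2\delta).\]
The weight that enters $U$ from $U\cup S$ is therefore
\begin{align*}
\sum_{v\in U}\sum_{u\in U\cup S}w(u,v)
&=\sum_{v\in U}\sum_{u\in U\cup S}w(u,v)p(u)+\sum_{u\in U}(1-p(u))\sum_{v\in U}w(u,v)\\
&\le\sum_{v\in U}\rho\,(p(v)+2\delta)+\sum_{u\in U}\rho\,(1-p(u))=(1+2\delta)\rho|U|.
\end{align*}
The number of neighbors of $v$ in $U\cup S$ is $\sum_{u\in U\cup S}(w(u,v)+w(v,u))$. The out-weights contribute at most $\rho|U|$ when this is summed over $v\in U$. So the average is at most $(2+2\delta)\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
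A query has at most $m$ rounds, so it makes at most $m(R+1)=O(\delta^{-3}\log n)$ raises. This also bounds $|V^*|$. A raise needs one probe and at most $N+1$ changes to a priority queue of loads. Untouched vertices have height and load zero and are not stored.

Let $S$ be the colored set before the query. Start with $U=V^*$, and repeatedly remove from $U$ a vertex with the fewest neighbors in $U\cup S$. Color the vertices greedily in the reverse order. By Lemma~\ref{lem:degree}, each of them sees at most $\lfloor(2+2\delta)\rho\rfloor$ colored neighbors.

To find the relevant edges, whenever we color a vertex $u$ we record it at every uncolored $v$ with $w(u,v)>0$. By Lemma~\ref{lem:degree} with $U=\{v\}$, an uncolored vertex holds at most $4\rho$ records. The records and probes of the vertices in $V^*$ reveal all edges inside $V^*$ and between $V^*$ and $S$.
\end{proof}

\subsection{An Intuitive Discussion of the Adaptive Algorithm}\label{sec:intuition}
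Suppose now that the outdegree $d$ is large. We want about $k=d/\poly(\log n)$ parts, with about $d/k$ out-neighbors of each vertex in its own part. Drawing a new hash function in every epoch would defeat the adversary. But to find the out-neighbors that share its hash value, a vertex would then have to scan all $d$ of them.

\paragraph{Maintaining Every Partition at Once} Take a family of only $k\cdot\poly(\log n)$ hash functions with range $k$, such that any two vertices collide under only $\poly(\log n)$ of them. Then each arc lies inside a part for only $\poly(\log n)$ of these partitions. For a polynomial hash family, we can find those partitions by computing roots. So we can maintain the arcs inside the parts of \emph{all} the partitions, in polylogarithmic time per update.

\paragraph{Every Partition Can Be Spoiled} The family is small and public. The adversary can plant a clique inside a part of each partition, using different vertices for different partitions. Thus no single member of the family needs to be usable. What the adversary cannot do is spoil many partitions \emph{at the same vertex}, because a vertex has only $d$ out-neighbors, and each of them collides with it rarely.

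\paragraph{Letting Each Vertex Choose} In each epoch we sample $r=O(\log n)$ members of the family. With high probability, most of them are unspoiled at every vertex. Each vertex picks one of its unspoiled samples at random and joins its part in that partition. This multiplies the number of parts by $r$. However, an out-neighbor makes the same choice with probability only about $1/r$, so the outdegree inside a part is divided by about $r$. The two factors cancel in the number of colors.

\paragraph{The Leading Constant} Markov's inequality shows that half of the partitions give a vertex at most about $2d/k$ colliding out-neighbors. That would suffice for $O(\alpha)$ colors. To lose only a factor $1+\delta$, we add random shifts to the polynomials. The property that we need from the shifts will hold for all possible neighborhoods simultaneously, so they can be public.

\paragraph{Related Ideas} Polynomial hash families go back, in coloring, to Linial~\cite{Lin92}. In Kuhn's defective coloring~\cite{Kuhn09}, each vertex chooses an evaluation point with few collisions and includes that point in its color. The streaming algorithm of Assadi, Chen, and Sun~\cite{ACS22} counts collisions for every member of a small hash family. The proof of Lemma~\ref{lem:heavy} below is the usual probabilistic argument for the existence of samplers and extractors.

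\subsection{Coloring Against an Adaptive Adversary}\label{sec:adaptive}
We first construct the data structure of Theorem~\ref{thm:partition}. Set
\[\lambda=\lceil(c+4)\log_2n\rceil,\qquad t=\frac{6\lambda^2}{\delta^3},\qquad r=\frac{3\lambda}{\delta},\qquad\mu_0=\frac{9\lambda^2}{\delta^3},\qquad d_0=2\mu_0.\]
Note that $e^{-\lambda}\le n^{-c-4}$. For an integer $d\in[d_0,n]$, let $k(d)$ be the power of two with $\mu_0\le d/k(d)<2\mu_0$. Then $2\le k(d)\le n$.

\paragraph{The Hash Family} We do the following separately for every power of two $k\in[2,n]$. For a vertex $v$ with binary digits $v_1,\dots,v_s$, where $s=\lceil\log_2n\rceil\le\lambda$, let $P_v(y)=\sum_{i=1}^sv_iy^i\in\F_k[y]$. At initialization, draw independent uniform \emph{shifts} $\sigma_{v,j}\in\F_k$ for all $v\in V$ and $j\in[t]$. A \emph{seed} is a pair $x=(j,y)\in[t]\times\F_k$. It defines the function
\[f_x(v)=P_v(y)+\sigma_{v,j}.\]
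For $u\ne v$ and fixed $j$, the seeds $(j,y)$ with $f_{(j,y)}(u)=f_{(j,y)}(v)$ correspond to the roots of $P_u-P_v+\sigma_{u,j}-\sigma_{v,j}$. This polynomial is nonconstant and has degree at most $\lambda$, whatever the shifts are. So $u$ and $v$ collide under at most $\lambda$ seeds for each $j$, and we can list these seeds in $\poly(\log n)$ time.

\paragraph{Updates} For every $k$, every seed $x$, and every vertex $v$, we maintain the set
\[\Gamma_x(v)=\{u: (v,u)\text{ is an arc and }f_x(u)=f_x(v)\}\]
and its size. Only nonempty sets are stored, in search trees. An arc belongs to at most $t\lambda$ sets for each $k$, so an update takes $\poly(\log n/\delta)$ time in the worst case. We also maintain the maximum outdegree $d$.

\paragraph{Queries} Consider an epoch with $d\ge d_0$. Let $k=k(d)$ and $\mu=d/k$, and define
\[K=rk,\qquad D=(1+5\delta)\mu/r.\]
Then $KD=(1+5\delta)d$ and $3\lambda/\delta^2\le D\le8\lambda/\delta^2$. A seed $x$ is \emph{heavy for $v$} if $|\Gamma_x(v)|>(1+\delta)\mu$.

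At the first query of the epoch, draw independent uniform seeds $x_1,\dots,x_r$. Let $I(v)$ be the set of indices $i\in[r]$ such that $x_i$ is not heavy for $v$. Each vertex has an index $i(v)$, chosen uniformly and independently from $I(v)$. If $I(v)$ is empty, set $i(v)=1$. We draw $i(v)$ when it is first needed and store it for the rest of the epoch. This takes $r$ lookups of set sizes. The part of $v$ is
\[\big(i(v),\,f_{x_{i(v)}}(v)\big)\in[r]\times\F_k.\]
The out-neighbors of $v$ in its own part are exactly the vertices $u\in\Gamma_{x_{i(v)}}(v)$ with $i(u)=i(v)$.

If $I(v)$ is empty, we declare $v$ exceptional. Otherwise we scan $\Gamma_{x_{i(v)}}(v)$, which has fewer than $3\mu_0$ elements, and keep those with $i(u)=i(v)$. If more than $D$ remain, we declare $v$ exceptional, and if not we return them. The time is always $\poly(\log n/\delta)$.

\paragraph{Analysis} The first lemma does not refer to any particular graph. This is why the adversary gains nothing from knowing the shifts.

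\begin{lemma}\label{lem:heavy}
With probability at least $1-n^{-c-1}$ over the shifts, the following holds for every integer $d\in[d_0,n]$, every vertex $v$, and every $\Gamma\subseteq V\setminus\{v\}$ with $|\Gamma|\le d$. For $k=k(d)$, fewer than $\delta tk$ of the $tk$ seeds $x$ satisfy
\[|\{u\in\Gamma:f_x(u)=f_x(v)\}|>(1+\delta)d/k.\]
\end{lemma}
\begin{proof}
Fix $d$, $v$, $\Gamma$, and a set $X$ of at least $\delta tk$ seeds. Let $\mu=d/k$, and condition on the shifts of $v$. For $u\in\Gamma$ and $j\in[t]$, let $Z_{u,j}$ be the number of seeds of the form $(j,y)$ in $X$ under which $u$ and $v$ collide. This variable lies in $[0,\lambda]$ and depends only on $\sigma_{u,j}$, so these variables are independent. Each seed gives a collision with probability exactly $1/k$. Hence $Z=\sum_{u,j}Z_{u,j}$ has expectation at most $\mu|X|$.

If every seed in $X$ satisfies the displayed inequality, then $Z>(1+\delta)\mu|X|$. By \eqref{eq:chernoff}, this has probability at most $e^{-E}$, where
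\[E=\frac{\delta^2\mu|X|}{3\lambda}\ge\frac{\delta^3td}{3\lambda}=\frac{\delta^3t}{6\lambda}\,d+\frac{\delta^3\mu}{6\lambda}\,tk\ge\lambda d+tk.\]
For a given $d$, there are $n$ choices of $v$, at most $n^d$ choices of $\Gamma$, and at most $2^{tk}$ choices of $X$. The union bound over them gives at most $n^{d+1}e^{-\lambda d}\le n^{-c-2}$. Summing over $d$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:epoch}
Suppose that the shifts satisfy the conclusion of Lemma~\ref{lem:heavy}. Conditioned on everything that happened before an epoch with $d\ge d_0$, the probability that some vertex is exceptional in this epoch is at most $n^{-c-1}$.
\end{lemma}
\begin{proof}
The graph is fixed during the epoch, and it is determined before $x_1,\dots,x_r$ are drawn. Given the graph and these seeds, the indices $i(v)$ are independent. We may therefore regard them as drawn all at once and only revealed on demand. Whether a vertex is exceptional is then a function of the graph, the seeds, and the indices. It does not depend on the queries.

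Apply Lemma~\ref{lem:heavy} with $\Gamma$ equal to the out-neighborhood of $v$. It shows that each $x_i$ is heavy for $v$ with probability at most $\delta$. By \eqref{eq:chernoff}, we have $|I(v)|<(1-2\delta)r$ with probability at most $e^{-\delta r/3}=e^{-\lambda}$.

Fix seeds for which $|I(u)|\ge(1-2\delta)r$ for all $u$. Fix a vertex $v$, and condition on $i(v)=i$. As $i\in I(v)$, the set $\Gamma_{x_i}(v)$ has at most $(1+\delta)\mu$ elements. Each of them independently chooses the index $i$ with probability at most $1/((1-2\delta)r)$. So the expected number of out-neighbors of $v$ in its part is at most
\[M=\frac{(1+\delta)\mu}{(1-2\delta)r},\qquad\text{and}\qquad M\ge\frac{\mu_0}r=\frac{3\lambda}{\delta^2}.\]
Since $\delta\le1/11$, we have $(1+\delta)^2\le(1+5\delta)(1-2\delta)$, that is, $(1+\delta)M\le D$. By \eqref{eq:chernoff}, $v$ is exceptional with probability at most $e^{-\delta^2M/3}\le e^{-\lambda}$. The total failure probability is at most $2ne^{-\lambda}\le n^{-c-1}$.
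\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The time bounds and the values of $K$ and $D$ were checked in the construction. By Lemmas~\ref{lem:heavy} and~\ref{lem:epoch}, an epoch has an exceptional vertex with probability at most $2n^{-c-1}\le n^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=1/\lceil25/\eps\rceil$. We maintain the orientation of Theorem~\ref{thm:orient}, and we pass all of its arc changes to the structure of Theorem~\ref{thm:partition}. We also maintain the fractional orientation of Lemma~\ref{lem:frac} and its maximum out-weight. An update takes $\poly(\log n/\eps)$ worst-case time. Consider an epoch, and let $d\le(1+\delta)\alpha+2$ be the maximum outdegree of the first orientation.

\emph{Case $d<d_0$.} Here $\alpha\le d_0$. Apply Lemma~\ref{lem:low} to the whole graph with its fractional orientation. Take $\rho$ to be the larger of $1$ and the maximum out-weight, and take $N=16\rho/\delta^2=\poly(\log n/\eps)$. Since $(2+2\delta)\rho\le(2+2\delta)(1+2\delta)\alpha\le(2+\eps)\alpha$, the number of colors is as claimed.

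\emph{Case $d\ge d_0$.} Let $H$ consist of the arcs $(v,u)$ such that $v$ is not exceptional and $u$ lies in the part of $v$, each with weight $1$. Whatever the random choices are, $H$ has outdegree at most $D$, and Theorem~\ref{thm:partition} implements a probe of $H$. Run Lemma~\ref{lem:low} on $H$ with $\rho=N=D$. It gives a proper coloring $\chi$ of $H$ with $\kappa=\lfloor(2+2\delta)D\rfloor+1\le(2+3\delta)D$ colors, in $\poly(\log n/\eps)$ time per query.

A non-exceptional vertex $v$ receives the pair consisting of its part and $\chi(v)$, encoded as a number in $\{1,\dots,K\kappa\}$. An exceptional vertex $v$ receives the private color $K\kappa+1+v$. Two adjacent non-exceptional vertices in the same part are adjacent in $H$, so the coloring is always proper.

With probability at least $1-n^{-c}$, no vertex is exceptional. From $d\ge d_0\ge2/\delta$ we get $d\le(1+\delta)\alpha+\delta d$, and so $d\le(1+3\delta)\alpha$. The number of colors is then at most
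\[K\kappa\le(2+3\delta)(1+5\delta)d\le(2+14\delta)(1+3\delta)\alpha\le(2+25\delta)\alpha\le(2+\eps)\alpha.\qedhere\]
\end{proof}

\subsection{Coloring with Exactly \texorpdfstring{$2\alpha$}{2 alpha} Colors}\label{sec:exact}
To save the last color, we keep a stronger invariant than Lemma~\ref{lem:degree}, and we color $V^*$ more carefully.

Let $\eta=1/(64A)$, and maintain the fractional orientation of Lemma~\ref{lem:frac} with $\delta=\eta/(2A)$. Its out-weights are at most $\alpha+\eta$. In a given epoch, let $a\ge2$ be the least integer such that all out-weights are at most $a+\eta$. Then $a\le\max\{\alpha,2\}\le A$. The invariant between queries is
\begin{equation}\label{eq:closed}
e(U)+e(U,S)\le(a+2\eta)|U|\qquad\text{for all }U\subseteq V\setminus S.
\end{equation}

\paragraph{Selecting $V^*$} We use a local push--relabel procedure in the style of expander trimming~\cite{SW19}. View each edge as $\beta=16/\delta^2$ parallel arcs, directed according to the weights. Put $g=\beta\eta$, which is an integer, and $C=\beta a+2g$. Initially all outdegrees are at most $C-g$. We will reverse some arcs, and we record these reversals only in the data of the epoch. Every vertex has a \emph{label}, initially $0$. Let $\tau=g/(2C)$, and let $\Lambda$ be the least integer with $(1+\tau)^{\Lambda-1}>n$.

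To \emph{absorb} a set means to add it to $S$ and then to put all of its arcs to $V\setminus S$ in a queue. On a query to $v\notin S$, we absorb $\{v\}$. While the queue is nonempty, we take an arc from it, and we reverse this arc if its head is still outside $S$. This may create an \emph{overfull} vertex, meaning a vertex outside $S$ with outdegree $C+1$. Before taking the next arc, we repeat the following as long as there is an overfull vertex $y$.
\begin{itemize}
\item \emph{Push:} If $y$ has an arc to a vertex outside $S$ with a smaller label, reverse that arc.
\item \emph{Relabel:} Otherwise increase the label of $y$ by one. If it reaches $\Lambda$, let $X_i$ denote the set of vertices outside $S$ with label at least $i$. Choose $i\in[1,\Lambda-1]$ with $|X_i|\le(1+\tau)|X_{i+1}|$, and absorb $X_i$.
\end{itemize}
Such an $i$ exists because $|X_\Lambda|\ge1$ and $|X_1|\le n$. The set $V^*$ consists of all vertices absorbed during the query.

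\begin{lemma}\label{lem:closure}
The procedure maintains \eqref{eq:closed}. Over the first $j$ queries of an epoch, it absorbs $O(A^2j)$ vertices and takes $j\cdot\poly(A\log n)$ time.
\end{lemma}
\begin{proof}
Each step preserves the following properties.
\begin{enumerate}
\item At most one vertex is overfull, and all other vertices outside $S$ have outdegree at most $C$.
\item A vertex outside $S$ has at least its initial outdegree. If its label is positive, its outdegree is at least $C$.
\item Along an arc between two vertices outside $S$, the label drops by at most one.
\item Every arc from $S$ to $V\setminus S$ is in the queue.
\end{enumerate}
When a query ends, the queue is empty and no vertex is overfull. Every arc inside $U$ or between $U$ and $S$ then starts in $U$. So $\beta(e(U)+e(U,S))\le C|U|$, which is \eqref{eq:closed}.

The \emph{surplus} of a vertex outside $S$ is its outdegree minus its initial outdegree. It is nonnegative, and it is at least $g$ if the label is positive. Let $\Psi$ be the total surplus plus the length of the queue. Pushes, relabels, and the processing of queued arcs do not increase $\Psi$. Absorbing a queried vertex adds at most $C$.

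Now consider absorbing $X_i$. This removes at least $g|X_i|$ surplus. By property 3, the newly queued arcs start at vertices with label exactly $i$. There are at most $\tau|X_i|$ such vertices, and none is overfull. So at most $C\tau|X_i|=g|X_i|/2$ arcs are queued, and $\Psi$ drops by at least $g|X_i|/2$.

It follows that during $j$ queries, at most $j+2Cj/g$ vertices are absorbed, and at most $Cj/g$ further vertices have a positive label. Both numbers are $O(A^2j)$. Each of these vertices is relabeled at most $\Lambda$ times. While a vertex keeps its label, it gains no arc to a vertex outside $S$ with a smaller label, so it pushes at most $C+1$ times. Each absorbed vertex queues at most $C+1$ arcs. We keep a list and a count of the vertices with each positive label. Every step, and the absorption of each vertex, then costs $\poly(A\log n)$ time.
\end{proof}

\paragraph{Coloring $V^*$} From here on, $S$ denotes the colored set before the query. Arcs into $S$ are not reversed during the query. Hence all edges inside $V^*$ and between $V^*$ and $S$ appear among the at most $(C+1)|V^*|$ arcs that start in $V^*$.

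Let $q=2a\ge4$. We peel $V^*$ in stages, along the lines of Aboulker, Bonamy, Bousquet, and Esperet~\cite{ABBE18}. Let $U$ be the remaining set, and measure degrees in $G[U\cup S]$. A vertex of $U$ is \emph{low}, \emph{middle}, or \emph{high} according to whether its degree is less than, equal to, or greater than $q$. A component of the graph induced by the middle vertices is \emph{stuck} if it is a Gallai tree other than $K_{q+1}$. A stage removes all low vertices and all components that are not stuck.

\begin{lemma}\label{lem:peel}
A stage removes at least $|U|/(8q^2+2)$ vertices.
\end{lemma}
\begin{proof}
Let $L$ be the number of low vertices, and let $\xi$ be the sum of $\deg(v)-q$ over the high vertices. By \eqref{eq:closed},
\[q|U|+\xi-qL\le\sum_{v\in U}\deg(v)=2e(U)+e(U,S)\le(q+4\eta)|U|-e(U,S).\]
So $\xi+e(U,S)\le Y$, where $Y=4\eta|U|+qL$. There are at most $\xi$ high vertices, and their degrees sum to at most $(q+1)\xi$.

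By Theorem~\ref{thm:gallai}, at least $(1-2/q)|T|\ge|T|/2$ edges leave a stuck component $T$. These edges end at low vertices, at high vertices, or in $S$. Over all stuck components, their number is at most $qL+(q+1)\xi+e(U,S)\le(q+2)Y$. Since $\eta\le1/(32q)$, the number of vertices that remain is at most
\[Y+2(q+2)Y\le4qY\le|U|/2+4q^2L.\]
If the stage removes $z$ vertices, then $L\le z$, and so $|U|-z\le|U|/2+4q^2z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The update time follows from Lemma~\ref{lem:frac}. On a query, we select $V^*$ by Lemma~\ref{lem:closure} and peel it. By Lemma~\ref{lem:peel}, this takes $O(q^2\log n)$ stages, each of near-linear time in the number of edges involved. We color the stages in reverse order. Within a stage, we first color the removed components and then the low vertices.

A vertex $v$ of a removed component $T$ has at most $q-\deg_T(v)$ colored neighbors. If $T$ is not a Gallai tree, Theorem~\ref{thm:ert} colors it from $\{1,\dots,q\}$. Otherwise $T=K_{q+1}$, it has no colored neighbors, and we give it the colors $1,\dots,q+1$. This case occurs only if $\alpha\ge a+1$, and then $q+1<2\alpha$. Finally, a low vertex has fewer than $q$ colored neighbors, so we can color it greedily from $\{1,\dots,q\}$.

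All colors are thus at most $\max\{2\alpha,4\}$. Coloring $V^*$ takes $|V^*|\cdot\poly(A\log n)$ time, and Lemma~\ref{lem:closure} bounds the total size of these sets.
\end{proof}

\end{document}
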